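\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\res}{\mathbin{\restriction}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}

\begin{document}

\title{On the cardinals that carry guessing models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viale asked whether the critical cardinal of a guessing model can be the successor of a singular cardinal.
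We prove in $\ZFC$ that a cardinal satisfying the guessing principle $\ISP$ is either the successor of a regular cardinal or weakly Mahlo.
More generally, no $\delta$-guessing model has critical cardinal $\mu^+$ if $\mu>\delta$ is singular.
Previously this was known for strong limit $\mu$.
The Mahloness obtained is optimal: relative to a supercompact cardinal, $\ISP$ can hold at the least weakly Mahlo cardinal.
\end{abstract}

\section{Introduction}

Guessing models allow a cardinal to behave like a supercompact one without being inaccessible.
They were introduced by Viale and Wei\ss~\cite{VW}, who showed that their existence is equivalent to Wei\ss's principle $\ISP$~\cite{weiss} and that $\PFA$ implies $\ISP(\omega_2)$.
Mohammadpour and Veli\v{c}kovi\'c~\cite{MV} later obtained $\ISP$ at $\omega_2$ and $\omega_3$ together.
This raises the question of which cardinals can satisfy the principle at all.

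Viale~\cite{viale} attached to each model $M$ a critical cardinal $\kappa_M$, and studied $\delta$-guessing models for arbitrary $\delta$.
The principle $\ISP$ corresponds to $\delta=\omega_1$.
The third problem at the end of his paper asks whether $\kappa_M$ can be the successor of a singular cardinal $\mu$.
Hachtman and Sinapova~\cite[Theorem~4.3]{HS} gave a negative answer when $\mu$ is a strong limit.
That hypothesis leaves out the natural candidates, since the usual constructions of guessing models of size $\mu$ make the continuum larger than $\mu$.

We show that no assumption on cardinal arithmetic is needed.
If $M$ is $\delta$-guessing for a regular $\delta<|M\cap\kappa_M|$, then the cofinality of $M\cap\kappa_M$ equals its cardinality (Theorem~\ref{thm.main}).
It follows that $\kappa_M\neq\mu^+$ for every singular $\mu>\delta$, and that $\kappa_M$ is weakly Mahlo if it is a limit cardinal.
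In particular $\ISP$ fails at the successor of every singular cardinal and at the least weakly inaccessible cardinal.
Weak Mahloness cannot be improved, for we construct a model in which $\ISP$ holds at the least weakly Mahlo cardinal (Theorem~\ref{thm.consistency}).

Two related questions are answered only in part.
In the boundary case $\delta=\mu$ we exclude $\kappa_M=\mu^+$ when $\cf\mu=\omega$, and under a weak arithmetic hypothesis otherwise.
Viale also asked whether, for singular $\delta$, a $\delta$-guessing model can fail to be $\xi$-guessing for every $\xi<\delta$.
We show it cannot if $\delta^{\cf\delta}<\kappa_M$.
The case $\delta=\kappa_M$ is of a different nature and is not considered here; see~\cite[Section~4]{HS}.

The closest earlier argument is Krueger's proof~\cite{krueger} that $\omega_1$-guessing models are internally unbounded, which covers countable sets.
We extend it to longer sequences and combine it with Shelah's analysis of characteristic functions of models~\cite{shelah}.
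Lambie-Hanson and Stejskalov\'a~\cite{LHS} studied the effect of guessing models on pcf theory above $\kappa_M$.
Here it is the pcf structure below $\kappa_M$ that matters.

\subsection*{Notation}

For a set $a$ of regular cardinals, $\prod a$ is ordered pointwise, and $\pcf a$ is the set of cofinalities of its ultraproducts.
We write ${}^{<\sigma}X$ for the set of sequences in $X$ of length less than $\sigma$, and $P_\kappa X$ for the set of subsets of $X$ of size less than $\kappa$.

For $M\prec H_\theta$, let $\kappa_M$ be the least ordinal in $M$ that is not a subset of $M$.
It is a regular uncountable cardinal, and $M\cap\kappa_M$ is an ordinal.
Every element of $M$ of size less than $\kappa_M$ is a subset of $M$.
We only consider models for which $\kappa_M$ exists and $\theta>2^{\kappa_M}$ is regular.

In Sections~\ref{sec.guess} to~\ref{sec.singular} such an $M$ is fixed.
We put $\kappa=\kappa_M$ and $\kb=M\cap\kappa$, and $\delta<\kb$ is an uncountable cardinal.

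\section{Guessing models and sequences}\label{sec.guess}

\begin{definition}
A set $d$ is \emph{$(\delta,M)$-approximated} if $d\cap b\in M$ for every $b\in M$ with $|b|<\delta$.
The model $M$ is \emph{$\delta$-guessing} if for every $X\in M$ and every $(\delta,M)$-approximated $d\subset X$ there is an $e\in M$ with $e\cap M=d\cap M$.
\end{definition}

We may always take $e\subset X$.
So if $|X|<\kappa$, the conclusion is simply $d\in M$.
A $\delta$-guessing model is also $\delta'$-guessing for all $\delta'\geq\delta$.

We use the formulation of $\ISP$ in terms of models, see~\cite[Section~3]{VW} and~\cite[Section~4]{HS}.
For a regular $\lambda>\delta$, the principle $\ISP(\delta,\lambda)$ says that for all large regular $\theta$ there are stationarily many $\delta$-guessing $N\in P_\lambda H_\theta$ with $N\cap\lambda\in\lambda$.
We write $\ISP(\lambda)$ for $\ISP(\omega_1,\lambda)$.

For $\sigma=\omega$ the next lemma is the argument of~\cite{krueger}.

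\begin{lemma}\label{lem.branch}
Suppose $M$ is $\delta$-guessing, $\sigma<\kb$ is a limit ordinal, $X\in M$, and ${}^{<\sigma}X\in H_\theta$.
Let $x:\sigma\to X$ satisfy $x\res i\in M$ for all $i<\sigma$.
Then there are a cardinal $\xi<\delta$ and a sequence $\langle c_i\mid i<\sigma\rangle\in M$ of subsets of $X$ such that $x(i)\in c_i$ and $|c_i|\leq\xi$ for all $i<\sigma$.
\end{lemma}

\begin{proof}
Let $d=\{x\res i\mid i<\sigma\}$.
Suppose some $b\in M$ of size less than $\delta$ contains $x\res i$ for unboundedly many $i$.
Then $\xi=|b|$ and
\[
c_i=\{t(i)\mid t\in b\cap{}^{<\sigma}X,\ i\in\dom t\}
\]
are as required.

Otherwise, for each such $b$ there is an $i<\sigma$ with $d\cap b=\{x\res k\mid k\leq i\}\cap b$, and this set is in $M$.
So $d$ is $(\delta,M)$-approximated.
Pick $e\in M$ with $e\subset{}^{<\sigma}X$ and $e\cap M=d$.
As $\sigma\subset M$, elementarity shows that $e$ has exactly one element of each length $i<\sigma$.
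Hence $e=d$ and $x=\bigcup e\in M$, and we can put $c_i=\{x(i)\}$.
\end{proof}

\section{Covering below $\kappa_M$}\label{sec.cover}

The following results are due to Shelah.

\begin{fact}\label{fact.pcf}
Let $a$ be an infinite set of regular cardinals with $|a|^+<\min a$.
\begin{enumerate}
\item The set $\pcf a$ has a maximum, and $\prod a$ has a cofinal subset of size $\max\pcf a$.
\item If $\lambda$ is regular and $\sup a<\lambda\leq\max\pcf a$, then $\lambda\in\pcf a'$ for some set $a'$ of regular cardinals with $|a'|\leq|a|$, $\min a\leq\min a'$ and $\sup a'\leq\sup a$.
\item If $\mathcal A$ is a family of at most $|a|$ nonempty subsets of $a$, then there is a cofinal $F\subset\prod a$ such that $|\{f\res c\mid f\in F\}|\leq\max\pcf c$ for all $c\in\mathcal A$.
\end{enumerate}
\end{fact}

For (1) see~\cite[Section~4]{AM}.
Part (2) is the no holes theorem~\cite[Chapter~II, Section~1]{shelah}.
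For (3), let $F$ consist of the functions $\lambda\mapsto\sup(N\cap\lambda)$ on $a$, where $N$ ranges over the $|a|^+$-presentable elementary submodels of a fixed large structure with $a,\mathcal A\in N$.
This family is cofinal, since every member of $\prod a$ lies in some such $N$.
Each $c\in\mathcal A$ belongs to every such $N$, so the bound is the count of characteristic functions in~\cite[Section~5]{AM}.

\begin{lemma}\label{lem.pcf}
Suppose $M$ is $\delta$-guessing.
If $a$ is a nonempty set of regular cardinals with $\delta<\min a$, $|a|^+<\min a$ and $\sup a<\kappa$, then $\max\pcf a<\kappa$.
\end{lemma}

\begin{proof}
Suppose not, and let $\tau$ be the least size of a counterexample.
Clearly $\tau$ is infinite.
By Fact~\ref{fact.pcf}(2) there is a counterexample $a$ of size $\tau$ with $\kappa\in\pcf a$, and by elementarity we may take $a\in M$.
Fix in $M$ an ultrafilter $D$ on $a$, a sequence $\langle g_\beta\mid\beta<\kappa\rangle$ that is increasing and cofinal in $\prod a$ modulo $D$, and a one-to-one enumeration $\langle\lambda_i\mid i<\tau\rangle$ of $a$.

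For $0<i<\tau$ let $a_i=\{\lambda_k\mid k<i\}$.
By the minimality of $\tau$ we have $\max\pcf a_i<\kappa$.
So by Fact~\ref{fact.pcf}(3) and elementarity there is a cofinal $F\subset\prod a$ in $M$ such that each set $\{f\res a_i\mid f\in F\}$ has size less than $\kappa$.
These sets belong to $M$, and are therefore subsets of $M$.

Choose $f\in F$ with $f\geq g_{\kb}$.
All proper initial segments of the sequence $i\mapsto f(\lambda_i)$ are in $M$.
Let $\langle c_i\mid i<\tau\rangle\in M$ be given by Lemma~\ref{lem.branch} for this sequence, and put $h(\lambda_i)=\sup(c_i\cap\lambda_i)$.
As $|c_i|<\delta<\lambda_i$, we have $h\in M\cap\prod a$, and $f\leq h$.
By elementarity $h<_D g_\beta$ for some $\beta<\kb$.
But then $g_{\kb}\leq h<_D g_\beta<_D g_{\kb}$, a contradiction.
\end{proof}

\begin{corollary}\label{cor.dominate}
Suppose $M$ is $\delta$-guessing and $\rho$ is a cardinal with $\delta\leq\rho<\kb$.
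If $a\in M$ is a set of at most $\rho$ regular cardinals in the interval $(\rho,\kappa)$, then $M\cap\prod a$ is cofinal in $\prod a$.
\end{corollary}

\begin{proof}
All elements of $a$ are below $\kb$, so finitely many coordinates can be ignored.
We may thus assume that $a$ is infinite and $\rho^+\notin a$.
By Lemma~\ref{lem.pcf} and Fact~\ref{fact.pcf}(1), $\prod a$ has a cofinal subset of size less than $\kappa$.
There is one in $M$, and it is a subset of $M$.
\end{proof}

The descent in the next proof is of the kind Shelah uses to bound covering numbers by pcf.
It produces countably many sets, and Lemma~\ref{lem.branch} merges them.

\begin{lemma}\label{lem.cover}
Suppose $M$ is $\delta$-guessing, $\rho$ is a cardinal with $\delta\leq\rho<\kb$, and $\nu<\kb$.
For every $x\subset\nu$ of size at most $\rho$ there is a $y\in M$ with $x\subset y\subset\nu$ and $|y|\leq\rho$.
\end{lemma}

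\begin{proof}
Fix in $M$ a sequence of increasing cofinal maps $e_\eta:\cf\eta\to\eta$, for limit $\eta\leq\nu$.
Let $X$ be the set of subsets of $\nu+1$ of size at most $\rho$.
We define an increasing sequence of sets $K_n\in X\cap M$, starting with $K_0=\{\nu\}$.

Given $K_n$, put $\pi_n(\zeta)=\min(K_n\setminus\zeta)$ for $\zeta\in x$, and let
\[
a_n=\{\cf\eta\mid \eta\in K_n\text{ is a limit ordinal and }\cf\eta>\rho\}.
\]
Since $|x|\leq\rho$, there is a $g\in\prod a_n$ such that $e_\eta(g(\cf\eta))\geq\zeta$ whenever $\zeta\in x$, $\eta=\pi_n(\zeta)>\zeta$, and $\eta$ is a limit ordinal of cofinality greater than $\rho$.
By Corollary~\ref{cor.dominate} there is an $h\in M\cap\prod a_n$ with $h\geq g$.
Obtain $K_{n+1}$ by adding to $K_n$, for each $\eta\in K_n$,
\begin{itemize}
\item the predecessor of $\eta$, if $\eta$ is a successor,
\item the range of $e_\eta$, if $\eta$ is a limit and $\cf\eta\leq\rho$,
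\item the ordinal $e_\eta(h(\cf\eta))$, if $\eta$ is a limit and $\cf\eta>\rho$.
\end{itemize}
Then $K_{n+1}\in X\cap M$.
In each case, $\pi_n(\zeta)>\zeta$ implies $\pi_{n+1}(\zeta)<\pi_n(\zeta)$.
Hence $x\subset\bigcup_{n<\omega}K_n$.

Apply Lemma~\ref{lem.branch} to $n\mapsto K_n$.
We get $\langle c_n\mid n<\omega\rangle\in M$ with $K_n\in c_n\subset X$ and $|c_n|<\delta$.
The set $y=\nu\cap\bigcup_{n<\omega}\bigcup c_n$ is as desired.
\end{proof}

\section{The cardinal $\kappa_M$}\label{sec.main}

\begin{theorem}\label{thm.main}
Suppose $M$ is $\delta$-guessing, $\delta$ is regular, and $\delta<|\kb|$.
Then $\cf\kb=|\kb|$.
\end{theorem}

\begin{proof}
Suppose $\cf\kb<|\kb|$, and let $\rho=\max(\delta,\cf\kb)$, so that $\rho<|\kb|$.
Fix a sequence $\langle\nu_i\mid i<\cf\kb\rangle$ cofinal in $\kb$.

We build a continuous increasing chain $\langle x_k\mid k<\delta\rangle$ of subsets of $\kb$ of size at most $\rho$.
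Let $x_0=\{\nu_i\mid i<\cf\kb\}$.
Given $x_k$, use Lemma~\ref{lem.cover} to choose for each $i<\cf\kb$ a set $y_{k,i}\in M$ of size at most $\rho$ with $x_k\cap\nu_i\subset y_{k,i}\subset\nu_i$.
Put $x_{k+1}=x_k\cup\bigcup_i y_{k,i}$.
Finally let $d=\bigcup_{k<\delta}x_k$.
Then $d$ is cofinal in $\kb$ and $|d|\leq\rho$.

\begin{claim}
The set $d$ is $(\delta,M)$-approximated.
\end{claim}

\begin{proof}
Let $b\in M$ have size less than $\delta$.
Then $\sup(b\cap\kappa)\in M\cap\kappa$, so $b\cap\kappa\subset\nu_i$ for some $i$.
As $\delta$ is regular, $d\cap b\subset x_k$ for some $k<\delta$.
Thus $d\cap b\subset y_{k,i}\subset d$, and so $d\cap b=y_{k,i}\cap b\in M$.
\end{proof}

Pick $e\in M$ with $e\subset\kappa$ and $e\cap M=d$.
By elementarity $e$ is unbounded in $\kappa$.
Its increasing enumeration belongs to $M$ and so maps $\kb$ injectively into $e\cap M=d$.
This contradicts $|d|\leq\rho<|\kb|$.
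\end{proof}

\begin{corollary}\label{cor.kappaM}
Suppose $M$ is $\delta$-guessing.
\begin{enumerate}
\item If $\kappa_M=\mu^+$ and $\delta<\mu$, then $\mu$ is regular.
\item If $\kappa_M$ is a limit cardinal, then it is weakly Mahlo.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), note that $|\kb|=\mu$.
If $\mu$ were singular, then $\delta^+<\mu$.
Theorem~\ref{thm.main}, applied with $\delta^+$, would then give $\cf\kb=\mu$, which is impossible.

For (2), $\kb$ is a limit cardinal, so $\delta^+<\kb$, and $\kb$ is regular by Theorem~\ref{thm.main}.
Every club subset of $\kappa$ that belongs to $M$ contains $\kb$.
By elementarity every club subset of $\kappa$ contains a regular cardinal.
\end{proof}

\begin{corollary}\label{cor.ISP}
If $\ISP(\delta,\lambda)$ holds and $\delta^+<\lambda$, then $\lambda$ is the successor of a regular cardinal or weakly Mahlo.
In particular this is true of every $\lambda$ for which $\ISP(\lambda)$ holds.
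\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor.kappaM} to a $\delta$-guessing $N$ with $\delta,\lambda\in N$ and $N\cap\lambda\in\lambda$.
For the last sentence, the only case not covered is $\lambda=\omega_2$.
\end{proof}

We turn to the boundary case $\delta=\mu$.

\begin{proposition}\label{prop.boundary}
Suppose $\kappa_M=\mu^+$ with $\mu$ singular.
If $\cf\mu=\omega$, or if $\nu^{\cf\mu}\leq\mu$ for all $\nu<\mu$, then $M$ is not $\mu$-guessing.
\end{proposition}

\begin{proof}
By Shelah's theorem on scales~\cite[Chapter~II, Section~1]{shelah}, there are an increasing sequence $\langle\mu_i\mid i<\cf\mu\rangle$ of regular cardinals cofinal in $\mu$ and a sequence $\langle g_\beta\mid\beta<\mu^+\rangle$ that is increasing and cofinal in $\prod_i\mu_i$ under eventual domination.
Take both in $M$.

Under either hypothesis $|\prod_{k<i}\mu_k|\leq\mu$ for all $i<\cf\mu$.
So all proper initial segments of $g_{\kb}$ are in $M$.
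If $M$ were $\mu$-guessing, Lemma~\ref{lem.branch} would give $\xi<\mu$ and $\langle c_i\mid i<\cf\mu\rangle\in M$ with $g_{\kb}(i)\in c_i$ and $|c_i|\leq\xi$.
Put $h(i)=\sup(c_i\cap\mu_i)$ if $\mu_i>\xi$, and $h(i)=0$ otherwise.
Then $h\in M\cap\prod_i\mu_i$ and $g_{\kb}(i)\leq h(i)$ for all large $i$.
But $h$ is eventually dominated by some $g_\beta$ with $\beta<\kb$, a contradiction.
\end{proof}

\section{Guessing at a singular $\delta$}\label{sec.singular}

\begin{theorem}\label{thm.singular}
Suppose $\delta$ is singular, $\delta^{\cf\delta}<\kappa_M$, and $M$ is $\delta$-guessing.
Then $M$ is $\xi$-guessing for some $\xi<\delta$.
\end{theorem}

\begin{proof}
Let $\tau=\cf\delta$.

\begin{claim}\label{claim.closed}
Every sequence of length at most $\tau$ of elements of $M\cap P(\delta)$ belongs to $M$.
\end{claim}

\begin{proof}
We use induction on the length $\sigma$, successor steps being trivial.
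For limit $\sigma$, Lemma~\ref{lem.branch} places the sequence in a product $\prod_{i<\sigma}c_i\in M$ of size at most $\delta^\tau<\kappa$.
This product is a subset of $M$.
\end{proof}

Let $\langle\delta_i\mid i<\tau\rangle$ be an increasing sequence of uncountable cardinals cofinal in $\delta$, and suppose $M$ is $\delta_i$-guessing for no $i$.
A witness $d$ for the failure of $\delta_i$-guessing is not $(\delta,M)$-approximated.
So $d\cap b\notin M$ for some $b\in M$ of size less than $\delta$.
Moving $d\cap b$ by an injection of $b$ into $\delta$ that lies in $M$, we obtain a $(\delta_i,M)$-approximated $d_i\subset\delta$ with $d_i\notin M$.

Let $Z={}^\tau(\delta\times2)$.
For a sequence $\vec e=\langle e_i\mid i<\tau\rangle$ of subsets of $\delta$, let $D(\vec e\,)$ be the set of all $\langle(\gamma_i,\varepsilon_i)\mid i<\tau\rangle\in Z$ such that
\[
\gamma_i\in e_i\iff\varepsilon_i=1\qquad\text{for all sufficiently large }i<\tau.
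\]

We check that $D(\vec d\,)$ is $(\delta,M)$-approximated.
Let $B\in M$ have size less than $\delta$, and let $c\in M$ be the set of ordinals $\gamma_i$ that occur in members of $B\cap Z$.
Then $|c|<\delta_k$ for some $k$.
By Claim~\ref{claim.closed} the sequence $\langle d_i\cap c\mid k\leq i<\tau\rangle$ is in $M$, and $D(\vec d\,)\cap B$ is definable from it and $B$.

Since $|Z|<\kappa$, it follows that $D(\vec d\,)\in M$.
By elementarity $D(\vec d\,)=D(\vec e\,)$ for some $\vec e\in M$.
If $d_i\neq e_i$ for unboundedly many $i$, then by choosing $\gamma_i$ in the symmetric difference for these $i$ we find an element of $D(\vec d\,)\setminus D(\vec e\,)$.
So $d_i=e_i\in M$ for all large $i$, a contradiction.
\end{proof}

\section{The least weakly Mahlo cardinal}\label{sec.forcing}

In this section we show that Corollary~\ref{cor.kappaM}(2) is optimal.
We use a variant of Mitchell's forcing~\cite{mitchell} in which the collapses are replaced by posets that destroy Mahloness.
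Removing the Mahlo property by forcing goes back to Boos~\cite{boos}.
For Easton's lemma and term forcing see~\cite{cummings}.

Assume $\GCH$, and let $I$ be the class of inaccessible cardinals.
Let $\mathbb A_\alpha=\Add(\omega,\alpha)$, the finite partial functions from $\alpha\times\omega$ to $2$.
For $\alpha\in I$, let $\mathbb T_\alpha$ be the set of nice $\mathbb A_{\alpha+1}$-names for closed bounded subsets of $\alpha$ disjoint from $I$.
It is ordered by forced end extension and has size $\alpha$.

\begin{definition}
For $\lambda\in I$, let $\mathbb T^\lambda$ be the product of the $\mathbb T_\alpha$, $\alpha\in I\cap\lambda$, with supports bounded below every inaccessible $\leq\lambda$.
Coordinates outside the support are read as $\emptyset$.
The poset $\mathbb M_\lambda$ consists of the pairs $(p,t)\in\mathbb A_\lambda\times\mathbb T^\lambda$.
We let $(p',t')\leq(p,t)$ if $p'\supset p$ and, for each $\alpha$, the condition $p'\cap\bigl(((\alpha+1)\times\omega)\times2\bigr)$ forces that $t'(\alpha)$ end extends $t(\alpha)$.
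\end{definition}

We abbreviate this restriction of $p'$ by $p'\res(\alpha+1)$.
As usual, the identity is a projection from the product $\mathbb A_\lambda\times\mathbb T^\lambda$ onto $\mathbb M_\lambda$.
The poset $\mathbb T^\lambda$ is $\sigma$-closed, because an ordinal of countable cofinality is not in $I$.

\begin{lemma}\label{lem.mahlo}
If $\kappa$ is Mahlo, then $\mathbb M_\kappa$ is $\kappa$-cc, preserves cofinalities, and forces that $\kappa=2^\omega$ is the least weakly Mahlo cardinal.
\end{lemma}

\begin{proof}
By the $\Delta$-system lemma, $\mathbb A_\kappa\times\mathbb T^\kappa$ is $\kappa$-cc.
It has size $\kappa$, so $2^\omega=\kappa$ in the extension.

Let $\gamma<\kappa$ be regular, and split $\mathbb T^\kappa$ as $\mathbb T_{\leq\gamma}\times\mathbb T_{>\gamma}$.
By $\GCH$ we have $|\mathbb T_{\leq\gamma}|\leq\gamma$, so $\mathbb A_\kappa\times\mathbb T_{\leq\gamma}$ is $\gamma^+$-cc.
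Consider the conditions in $\mathbb T_{>\gamma}$ each of whose coordinates in the support is forced to have maximum above $\gamma$.
They form a dense set.
This set is $\gamma^+$-closed, since an ordinal above $\gamma$ of cofinality at most $\gamma$ is not in $I$.
By Easton's lemma, every $\gamma$-sequence of ordinals added by the product lies in the extension by $\mathbb A_\kappa\times\mathbb T_{\leq\gamma}$.
So no regular cardinal above $\gamma$ gets cofinality $\gamma$.
It follows that all cofinalities are preserved.

The weakly inaccessible cardinals of the extension are thus the members of $I$.
For each $\alpha\in I\cap\kappa$ the generic adds a club in $\alpha$ disjoint from $I$, so no $\alpha<\kappa$ is weakly Mahlo.
By the chain condition $I\cap\kappa$ remains stationary.
\end{proof}

The second half of the next proof follows Mitchell's argument for his original forcing.

\begin{lemma}\label{lem.approx}
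Let $\kappa<\lambda$ be inaccessible, let $\hat G\subset\mathbb M_\lambda$ be generic, and let $G$ be its restriction to $\mathbb M_\kappa$.
Suppose $X\in V[G]$, $d\in V[\hat G]$, $d\subset X$, and $d\cap b\in V[G]$ for every $b$ that is countable in $V[G]$.
Then $d\in V[G]$.
\end{lemma}

\begin{proof}
Let $g\subset\mathbb A_\kappa$ be the Cohen part of $G$, and let $\mathbb A'=\Add(\omega,[\kappa,\lambda))$.
In $V[g]$, let $\mathbb T'$ consist of the conditions $t\res[\kappa,\lambda)$, $t\in\mathbb T^\lambda$, partially evaluated by $g$.
Thus $t(\alpha)$ becomes a name for the forcing $\mathbb A'\res(\alpha+1)$.
Order $\mathbb T'$ by forced end extension, and let $\mathbb M'$ be $\mathbb A'\times\mathbb T'$ ordered like $\mathbb M_\lambda$.
Over $V[g]$ the remaining forcing is $(\mathbb M_\kappa/g)\times\mathbb M'$.
So $V[\hat G]$ is an extension of $V[G]$ by $\mathbb M'$.

\begin{claim}
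The poset $\mathbb T'$ is $\sigma$-closed in $V[G]$.
\end{claim}

\begin{proof}
By Easton's lemma applied to $\mathbb A_\kappa\times\mathbb T^\kappa$, any decreasing $\omega$-sequence from $\mathbb T'$ in $V[G]$ lies in $V[g]$.
Fix an $\mathbb A_\kappa$-name for it.
By the ccc, the supports of its terms are covered by a countable union of supports taken in $V$, and this union is again a legal support.
At each $\alpha$ in it, the closure of the union of the $\alpha$-th coordinates has an $\mathbb A_{\alpha+1}$-name in $\mathbb T_\alpha$.
These names can be chosen uniformly in $V$, and they give a lower bound.
\end{proof}

Work in $V[G]$.
Suppose $(p,t)\in\mathbb M'$ forces that $\dot d$ satisfies the hypothesis of the lemma but is not in $V[G]$.
We construct, for $i<\omega_1$, a decreasing sequence of $t_i\leq t$ in $\mathbb T'$, conditions $p_i^0,p_i^1\leq p$, and points $z_i\in X$ such that
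\begin{enumerate}
\item $(p_i^0,t_i)$ and $(p_i^1,t_i)$ force the same value for $\dot d\cap\{z_k\mid k<i\}$,
\item $(p_i^0,t_i)\Vdash z_i\notin\dot d$ and $(p_i^1,t_i)\Vdash z_i\in\dot d$.
\end{enumerate}

At stage $i$, let $t'\leq t$ be a lower bound of the earlier $t_k$.
Choose $(q,u)\leq(p,t')$ deciding $\dot d\cap\{z_k\mid k<i\}$.
Let $r_0,r_1\leq q$ disagree on some bit of the Cohen real with index $\kappa$.
As $\dot d$ is forced to be new, there is a $z_i\in X$ such that $(r_0,u)$ does not decide whether $z_i\in\dot d$.
Take $(q_1,u_1)\leq(r_1,u)$ deciding this statement, and then $(q_0,u_0)\leq(r_0,u)$ deciding it the opposite way.

For every $\alpha\geq\kappa$ the conditions $q_0\res(\alpha+1)$ and $q_1\res(\alpha+1)$ are incompatible.
So we can let $t_i(\alpha)$ be a name equal to $u_0(\alpha)$ below the first, to $u_1(\alpha)$ below the second, and to $t'(\alpha)$ elsewhere.
Then $t_i\leq t'$ in $\mathbb T'$, and $(q_e,t_i)\leq(q_e,u_e)$ for $e<2$.
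Taking $q_0,q_1$ in the appropriate order as $p_i^0,p_i^1$ completes the stage.

Since $\mathbb A'\times\mathbb A'$ is ccc, there are $k<i$ such that $p_k^e$ and $p_i^e$ are compatible for both $e<2$.
By (2) at stage $k$, the conditions $(p_k^0\cup p_i^0,t_i)$ and $(p_k^1\cup p_i^1,t_i)$ decide $z_k\in\dot d$ in opposite ways.
This contradicts (1) at stage $i$.
\end{proof}

\begin{theorem}\label{thm.consistency}
Suppose $\GCH$ holds and $\kappa$ is supercompact.
Then $\mathbb M_\kappa$ preserves cofinalities and forces that $\kappa=2^\omega$ is the least weakly Mahlo cardinal and that $\ISP(\kappa)$ holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.mahlo} only $\ISP(\kappa)$ remains to be shown.
Let $G$ be generic and let $\theta$ be a large regular cardinal.
Choose $j:V\to N$ with critical point $\kappa$ such that $j(\kappa)>|H_\theta|$ and $N$ is closed under $|H_\theta|$-sequences.
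Let $\hat G$ be generic for $j(\mathbb M_\kappa)=\mathbb M_{j(\kappa)}^N$ with restriction $G$.
Then $j$ lifts to $j:V[G]\to N[\hat G]$.

Put $H=H_\theta^{V[G]}=H_\theta^{N[G]}$ and $M=j[H]$.
As $j\res H_\theta^V\in N$, both $j\res H$ and $M$ belong to $N[\hat G]$.
Moreover $M\prec j(H)$, $|M|<j(\kappa)$ in $N[\hat G]$, and $M\cap j(\kappa)=\kappa$.
Also $M\in j(C)$ for every club $C\subset P_\kappa H$ of $V[G]$.
By elementarity it suffices to show that $M$ is $\omega_1$-guessing in $N[\hat G]$.

So let $X\in H$, and let $d\subset j(X)$ be $(\omega_1,M)$-approximated in $N[\hat G]$.
Put $\bar d=\{z\in X\mid j(z)\in d\}$.
If $b\subset X$ is countable in $N[G]$, then $b\in H$, and $d\cap j(b)=j(y)$ for some $y\in H$.
Thus $\bar d\cap b=y\in N[G]$.
By Lemma~\ref{lem.approx}, applied in $N$, we get $\bar d\in N[G]$, and so $\bar d\in H$.
Now $j(\bar d)\in M$ and $j(\bar d)\cap M=j[\bar d]=d\cap M$.
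\end{proof}

Since $\GCH$ can be forced while preserving a supercompact cardinal, we obtain the following.

\begin{corollary}
If the existence of a supercompact cardinal is consistent, then it is consistent that the least weakly Mahlo cardinal satisfies $\ISP$, and in particular has the tree property.
\end{corollary}

\section{Conclusion}

For $\omega_1$-guessing models, and more generally for $\delta$-guessing models with $\delta^+<\kappa_M$, Viale's question about successors of singular cardinals has a negative answer.
One case with $\delta<\kappa_M$ is left open.
We do not know whether a $\mu$-guessing model can have $\kappa_M=\mu^+$ when $\mu$ is singular of uncountable cofinality and $\nu^{\cf\mu}>\mu$ for some $\nu<\mu$.
Nor do we know whether the hypothesis $\delta^{\cf\delta}<\kappa_M$ can be removed from Theorem~\ref{thm.singular}.

Jakob~\cite[Question~8.1]{jakob} records the problem of whether $\omega_1$-guessing can hold at all $\omega_{n+2}$ simultaneously.
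By Corollary~\ref{cor.ISP} such a pattern could not be continued to $\aleph_{\omega+1}$, however large the continuum is.

\end{document}
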